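# On the Capacity of the Binary Deletion Channel at High Deletion Probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the binary deletion channel with deletion probability $d$ and show that its capacity exceeds $0.127(1-d)$ bits for every $d<1$. This improves the best known lower bound on the slope of the capacity at $d=1$. The input has independent run lengths, and the gain comes from the entropy of the alignment that remains when the input and the output are both known. We write this entropy as a series of nonnegative terms and bound two infinite families of terms in closed form. The resulting rate is a single-letter expression, which we evaluate for a source with five run lengths.

## I. Introduction

The capacity $C(d)$ of the binary deletion channel has been unknown since Dobrushin [1] proved a coding theorem for it in 1967. The relative uncertainty is largest when most symbols are deleted. Dalai [2] showed that

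$$c_*=\lim_{d\to1}\frac{C(d)}{1-d}$$

exists and is the largest constant such that $C(d)\ge c_*(1-d)$ for all $d$. Bounding $c_*$ from below has been a central problem for this channel since Mitzenmacher and Drinea [3] proved that $c_*>1/9$.

In this paper, we prove that $c_*\ge0.127$, and in particular that $c_*>1/8$. We do not determine $c_*$, and a substantial gap to the upper bounds remains.

Section II recalls the channel and the known bounds. In Section III, we reduce the problem to a channel acting on runs and decompose its information rate. Section IV bounds the entropy of the alignment, and Section V specializes the bound to an explicit source. We conclude in Section VI.

## II. The Binary Deletion Channel

*Remark 1 (Notation).* Capacities are in bits. All other information quantities are in nats. We write $X_{[n]}=(X_1,\dots,X_n)$, and $x^k$ for the word consisting of $k$ copies of the symbol $x$. We let $\pi_\lambda(k)=e^{-\lambda}\lambda^k/k!$, and we denote the entropy of this Poisson law by $h(\lambda)$, with $h(0)=0$. □

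**Definition 1 (Deletion Channel).** The binary deletion channel (BDC) with parameter $d\in[0,1)$ removes each input symbol independently with probability $d$. Its output $Y$ is the word of surviving symbols. □

**Theorem 2 (Capacity [1]).** The capacity of the BDC satisfies

$$C(d)\ln2=\lim_{k\to\infty}\frac1k\max_{\mathsf P(X_{[k]})}I(X_{[k]};Y).\qquad\blacksquare$$

### A. Prior work

Mitzenmacher and Drinea [3] reduced the problem to the Poisson-repeat channel. Using the jigsaw decoder of [4], they obtained $c_*\ge0.1185$. Rubinstein and Con [5] optimized the run-length distribution and reached $0.1221$. Aghajan and Duman [6] sharpened the reduction for $d<1$, which leaves the limiting constant unchanged.

Kirsch and Drinea [7] showed that the jigsaw rate omits a conditional entropy of the alignment. Iyengar, Siegel and Wolf [8] obtained non-decreasing lower bounds on such an entropy by revealing the synchronization state at later and later times. According to [9], the version of this method for independent runs, with conditional mutual informations as increments, was developed by Chen.

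Papailiopoulos [9] evaluated finitely many such corrections by computer. He obtained, for example, $C(0.9)\ge0.012928$, together with a bound proportional to $1-d$. The coefficient of the latter is, to our knowledge, $0.12415$, although we have not rechecked this figure. Further bounds at individual values of $d$, which do not bound $c_*$ from below, are reviewed in [6]. In the other direction, the bound $C(0.9)\le0.022177$ of [9] gives $c_*<0.222$.

### B. Contributions

Our reduction (Proposition 4) is that of [3] and [6], and the output entropy (Lemma 5) is as in [4] and [7]. The series for the alignment entropy (Lemma 6) follows [8] and [9].

The new step is to sum infinitely many terms of this series analytically. A deleted run that lies in a cluster of short runs can be located almost anywhere in the cluster. We show that the resulting uncertainty is a quadratic form which a Laplace transform diagonalizes. Clusters of all sizes then add up to a geometric series, and the Cauchy–Schwarz inequality yields a closed form.

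This closed form rewards sources with many short runs, which the jigsaw rate penalizes. We use a source in which more than half of the runs are short.

## III. A Channel of Runs

### A. Channel Model

**Definition 3 (Runs and Counts).** Let $L,L_1,L_2,\dots$ be i.i.d. positive integers with finite support and mean $\mu$. Given these lengths, let the counts $N_j$ be independent, with $N_j\sim\pi_{L_j}$. The output of the first $n$ runs is

$$W_n=0^{N_1}1^{N_2}0^{N_3}\cdots\qquad(n\text{ factors}).$$

We set

$$G(z)=\sum_{k\ge0}g_kz^k=\mathsf E\,e^{L(z-1)},\qquad D=g_0,\qquad \eta_i=\mathsf E\,h(L_1+\dots+L_i),$$

with $\eta_0=0$. We also define

$$J=\liminf_{n\to\infty}\frac1nI(L_{[n]};W_n).\qquad\square$$

Thus $D$ is the probability that a run is deleted entirely. When this happens, its two neighbours merge, and the counts cannot be read from $W_n$.

**Proposition 4 (Reduction [3], [6]).** Let $r$ be a positive integer with $d\le e^{-1/r}$. Then

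$$\frac{C(d)}{1-d}\ge\frac{1}{r(1-e^{-1/r})}\cdot\frac{J}{\mu\ln2}.$$

*Proof.* Put $\alpha=1-e^{-1/r}$, so that $\alpha\le1-d$. Form the BDC input $X$ from $n$ blocks of zeros and ones in alternation, starting with zeros. Given the $L_j$, the block lengths are independent, and the $j$th is $\mathrm{Bin}(rL_j,\alpha/(1-d))$. The number of survivors of that block is then $\mathrm{Bin}(rL_j,\alpha)$.

Replace each received symbol by an independent number of copies, drawn from $\pi_{1/r}$ conditioned to be positive. Each of the $rL_j$ trials now yields a $\pi_{1/r}$ number of symbols. The resulting word is therefore $W_n$, and $I(L_{[n]};W_n)\le I(X;Y)$ by data processing.

The length $|X|$ takes $O(n)$ values. Conditioning on it and applying Theorem 2 gives, for every $\epsilon>0$,

$$I(X;Y)\le(C(d)\ln2+\epsilon)\,\mathsf E|X|+O(\ln n).$$

Since $\mathsf E|X|=nr\mu\alpha/(1-d)$, the result follows. ∎

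### B. Decomposition of the Information Rate

Since $W_n$ is a function of the counts, we have

$$I(L_{[n]};W_n)=H(W_n)-n\eta_1+H(N_{[n]}\mid W_n,L_{[n]}).\tag{1}$$

The first term is governed by the lengths of the output runs. The following result is proved in Appendix A.

**Lemma 5 (Output Entropy).** Let $K$ have generating function $(G(z)-D)/(1-DG(z))$, and let $\rho=(1-D)/(1+D)$. Then $\mathsf EK=\mu/\rho$ and

$$\liminf_{n\to\infty}\frac1nH(W_n)\ge\rho H(K).\qquad\blacksquare$$

The last term of (1) is the entropy of the alignment.

**Lemma 6 (Alignment Entropy).** Let $\Delta_m=I(N_1;N_m\mid W_m,L_{[m]})$. Then

$$\lim_{n\to\infty}\frac1nH(N_{[n]}\mid W_n,L_{[n]})=\sum_{m\ge2}\Delta_m.$$

*Proof.* Put $A_m=H(N_1\mid W_m,L_{[m]})$, so that $A_1=0$. Given $N_{[j-1]}$, the word $W_n$ is equivalent to the output of runs $j,\dots,n$. These runs are independent of the earlier ones. The chain rule therefore gives

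$$H(N_{[n]}\mid W_n,L_{[n]})=A_n+A_{n-1}+\dots+A_1.$$

In the same way, removing the last $N_m$ symbols of $W_m$ shows that $H(N_1\mid W_m,N_m,L_{[m]})=A_{m-1}$. Hence $A_m-A_{m-1}=\Delta_m\ge0$. The sequence $A_m$ increases to $\sum_m\Delta_m$, and its averages have the same limit. ∎

Each $\Delta_m$ is an average, over the values of $(W_m,L_{[m]})$, of a nonnegative mutual information. We may therefore keep any disjoint families of these values and discard the rest.

## IV. The Entropy of the Alignment

### A. Merged Runs

We first keep the windows whose output contains no ones.

**Lemma 7 (Merged Runs).** For $i\ge1$ and $m=2i+1$, the words $W_m=0^a$, $a\ge0$, contribute

$$D^i(2\eta_i-\eta_{i-1}-\eta_{i+1})$$

to $\Delta_m$.

*Proof.* These words occur exactly when the $i$ even-numbered counts vanish. This event has probability $D^i$ and is independent of the odd-numbered lengths and counts. On it, $W_m$ is equivalent to $\Sigma=N_1+N_3+\dots+N_m$.

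Fix the lengths and put $T=L_1+L_3+\dots+L_m$. Then

$$H(N_1\mid\Sigma)=h(L_1)+h(T-L_1)-h(T),$$

$$H(N_1\mid\Sigma,N_m)=h(L_1)+h(T-L_1-L_m)-h(T-L_m).$$

Subtracting and averaging over the lengths gives the result. ∎

### B. Clusters of Equal Runs

Fix $\sigma$ in the support of $L$, and let $p=\mathsf P(L=\sigma)$. For $\ell\ge0$ and $m=\ell+4$, we consider the windows with

$$L_2=\dots=L_{m-1}=\sigma.$$

We keep the words $w$ that consist of $\ell+2$ alternating blocks, starting with zeros, of lengths

$$a,\ b_1,\dots,b_\ell,\ a',\qquad a,a'\ge0,\quad b_1,\dots,b_\ell\ge1.$$

For fixed $\ell$, different choices of these lengths give different words. When $m$ is odd, each such word contains a one, so this family is disjoint from that of Lemma 7.

**Lemma 8 (Cluster Uncertainty).** For such lengths and such a word $w$, put

$$u=\Big(1+\frac{\sigma}{L_1}\Big)^a-1,\qquad v=\Big(1+\frac{\sigma}{L_m}\Big)^{a'}-1,\qquad c=1+\sum_{i=1}^\ell(2^{b_i}-1),$$

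and

$$\omega=e^{-2\sigma}\,\pi_{L_1}(a)\,\pi_{L_m}(a')\prod_{i=1}^\ell\pi_\sigma(b_i).$$

Then, conditionally on the lengths,

$$\mathsf P(W_m=w)\,I(N_1;N_m\mid W_m=w)\ge\omega\int_0^\infty(1-e^{-tu})(1-e^{-tv})\,e^{-tc}\,\frac{dt}{t^2}.$$

*Proof.* We first list the count vectors that produce $w$. Number the blocks from $1$ to $\ell+2$. A symbol of block $k$ comes from a run $j\equiv k\pmod 2$. Since the inner blocks are nonempty, counting from the left gives $j\ge k$, and counting from the right gives $j\le k+2$.

Call the symbol *early* if $j=k$ and *late* if $j=k+2$. Consecutive symbols lie in the same block or in adjacent blocks, and their run indices do not decrease. Hence a late symbol is never followed by an early one. Conversely, every division of $w$ into an early prefix and a late suffix is valid. The count vectors therefore correspond bijectively to the cuts of $w$.

The cut at the end of the first block has $N_2=N_3=0$ and probability $\omega$. Relative to $\omega$, a cut that leaves $k$ early symbols in a given block has weight

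- $\binom ak(\sigma/L_1)^{a-k}$ in the first block;
- $\binom{b_i}k$ in the inner block of length $b_i$;
- $\binom{a'}k(\sigma/L_m)^k$ in the last block.

It follows that the events $E_1=\{N_1<a\}$ and $E_2=\{N_m<a'\}$ are disjoint and have total weights $u$ and $v$. The remaining cuts have total weight $c$.

Put $Z=c+u+v$, so that $\mathsf P(W_m=w)=\omega Z$. By data processing, $Z\,I(N_1;N_m\mid W_m=w)$ is at least

$$Z\,I(\mathbf 1_{E_1};\mathbf 1_{E_2}\mid W_m=w)=Z\ln Z-(c+u)\ln(c+u)-(c+v)\ln(c+v)+c\ln c.$$

The right side equals

$$\int_0^u\!\!\int_0^v\frac{dy\,dx}{c+x+y}.$$

Substituting $1/(c+x+y)=\int_0^\infty e^{-t(c+x+y)}\,dt$ completes the proof. ∎

The integrand in Lemma 8 is a product over the blocks of $w$. This allows us to sum over all cluster sizes at once.

**Lemma 9 (Sum over Clusters).** Let $0<s<1/2$ and define

$$M=\mathsf E\exp\Big\{L\Big[\Big(1+\frac\sigma L\Big)^s-1\Big]\Big\}-1,\qquad \beta=pe^{-\sigma}\big(e^{\sigma2^{2s-1}}-1\big).$$

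The windows of Lemma 8 contribute at least

$$B=\frac{\Gamma(1-s)^2}{s^2\,\Gamma(1-2s)}\cdot\frac{(pe^{-\sigma}M)^2}{1-\beta}\tag{2}$$

to $\sum_m\Delta_m$.

*Proof.* Let $U=(1+\sigma/L_1)^{N_1}-1$, under the unconditioned law of $(L_1,N_1)$. Define

$$\psi(t)=\mathsf E(1-e^{-tU}),\qquad \chi(t)=p\sum_{b\ge1}\pi_\sigma(b)\,e^{-t(2^b-1)}<1.$$

The condition on the inner lengths has probability $p^{\ell+2}$. Sum the bound of Lemma 8 over $a$, $a'$ and the $b_i$, and average over $L_1$ and $L_m$. The two ends are independent, and each gives a factor $\psi(t)$. Each inner block gives a factor $\chi(t)$. All terms are nonnegative, so summing over $\ell$ gives the lower bound

$$p^2e^{-2\sigma}\int_0^\infty\frac{\psi(t)^2e^{-t}}{1-\chi(t)}\,\frac{dt}{t^2}.$$

By the Cauchy–Schwarz inequality, this integral is at least

$$\frac{\Big(\int_0^\infty\psi(t)e^{-t}t^{-1-s}\,dt\Big)^2}{\int_0^\infty(1-\chi(t))e^{-t}t^{-2s}\,dt}.\tag{3}$$

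For the numerator, we use

$$\int_0^\infty(1-e^{-tu})e^{-t}t^{-1-s}\,dt=\frac{\Gamma(1-s)}s\big[(1+u)^s-1\big].$$

The Poisson generating function gives $\mathsf E(1+U)^s-1=M$. The numerator of (3) is thus $(\Gamma(1-s)M/s)^2$. Its denominator is

$$\Gamma(1-2s)\Big(1-p\sum_{b\ge1}\pi_\sigma(b)2^{b(2s-1)}\Big)=\Gamma(1-2s)(1-\beta).$$

This proves (2). ∎

We can now collect the terms.

**Theorem 10 (Single-Letter Rate).** For every source as in Definition 3, every $\sigma$ in its support and every $s\in(0,1/2)$,

$$J\ge\rho H(K)-(1-D)^2\sum_{i\ge1}D^{i-1}\eta_i+B.\tag{4}$$

*Proof.* Substitute Lemmas 5, 6, 7 and 9 in (1), and use

$$-\eta_1+\sum_{i\ge1}D^i(2\eta_i-\eta_{i-1}-\eta_{i+1})=-(1-D)^2\sum_{i\ge1}D^{i-1}\eta_i.$$

The series converge absolutely, since $\eta_i=O(1+\ln i)$. ∎

## V. Bounds on the Capacity

We take $\sigma=2$, $s=1/3$ and the following run-length distribution, for which $\mu=6.64$.

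| $L$ | 2 | 7 | 14 | 24 | 40 |
|---|---|---|---|---|---|
| probability | 0.53 | 0.27 | 0.135 | 0.05 | 0.015 |

**Theorem 11 (Uniform Lower Bound).** For every $d\in[0,1)$,

$$C(d)>0.127\,(1-d).$$

More precisely, for every positive integer $r$ with $d\le e^{-1/r}$,

$$C(d)>\frac{0.127\,(1-d)}{r(1-e^{-1/r})}.\tag{5}$$

*Proof.* We show in Appendix B that

$$\rho H(K)>2.5528,\qquad (1-D)^2\sum_{i\ge1}D^{i-1}\eta_i<1.9941,\qquad B>0.0259.$$

Theorem 10 then gives $J>0.5846$. Since $\mu\ln2<4.6025$, we have $J/(\mu\ln2)>0.127$, and Proposition 4 yields (5). An admissible $r$ exists for every $d<1$, and $r(1-e^{-1/r})<1$. ∎

**Corollary 12 (High Deletion Probabilities).** We have $c_*\ge0.127$. Moreover, $C(0.9)>0.01334$ and $C(0.95)>0.00651$.

*Proof.* Let $d\to1$ in Theorem 11 for the first claim. Take $r=10$ and $r=20$ in (5) for the others. ∎

*Remark 2.* Without the cluster term $B$, the same calculation gives about $0.1214$, which is below the constant of [5]. The improvement therefore rests on Lemma 9.

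## VI. Conclusions

We bounded in closed form two infinite families of terms in the alignment entropy of the deletion channel. This gave the single-letter rate (4) and the bound $C(d)>0.127(1-d)$ for all $d<1$.

The constant $c_*$ is now known to lie between $0.127$ and $0.222$, and its value remains open. We have discarded clusters containing unequal runs and most windows containing several deleted runs. These terms are nonnegative, so any estimate of them can be added directly to (4).

## Appendix A: Proof of Lemma 5

Let $\tau_1$ be the first index with a positive count. Let $\tau_{k+1}$ be the first index after $\tau_k$, of the opposite parity, with a positive count. The $k$th output run has length

$$K_k=\sum_{\tau_k\le j<\tau_{k+1}}N_j.$$

The counts are i.i.d., so the pairs $(K_k,\tau_{k+1}-\tau_k)$ are i.i.d. We have $\tau_{k+1}-\tau_k=2i+1$ with probability $(1-D)D^i$, and the mean of this gap is $1/\rho$. Given $i$, the length $K_k$ is the sum of one count conditioned to be positive and $i$ unconditioned counts. Its generating function is therefore

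$$\frac{G(z)-D}{1-D}\sum_{i\ge0}(1-D)D^iG(z)^i=\frac{G(z)-D}{1-DG(z)}.$$

Differentiating at $z=1$ gives $\mathsf EK=\mu/\rho$.

Fix $\epsilon\in(0,\rho)$ and put $k=\lfloor(\rho-\epsilon)n\rfloor$. Let $E$ be the event that $W_n$ has at most $k$ runs. By the law of large numbers, $\delta=\mathsf P(E)\to0$. Outside $E$, the word $W_n$ determines $K_{[k]}$.

A positive integer random variable of mean $x$ has entropy at most $1+\ln x$. Also $\mathsf E[K_j\mid E]\le\mathsf EK/\delta$ for each $j$. Hence

$$kH(K)\le H(W_n)+k\delta\Big(1+\ln\frac{\mathsf EK}\delta\Big)=H(W_n)+o(n).$$

Dividing by $n$, and letting $n\to\infty$ and then $\epsilon\to0$, proves the lemma. ∎

## Appendix B: Evaluation of the Rate

The entries below were computed by hand, and each can be reproduced from the displayed formulas. For the source of Section V,

$$D=0.071974\ldots,\qquad \rho=0.86571\ldots,\qquad q:=\rho/\mu=0.130379\ldots$$

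### A. The Output Entropy

By Lemma 5, the probabilities $P_k=\mathsf P(K=k)$ satisfy

$$(1-D^2)P_k=g_k+D\sum_{j=1}^{k-1}g_jP_{k-j},\qquad g_k=\mathsf E\,\pi_L(k).\tag{6}$$

The geometric law $Q_k=q(1-q)^{k-1}$ has the same mean as $K$. Consequently,

$$H(K)=H(Q)-\sum_{k\ge1}e_k,\qquad e_k=P_k\ln\frac{P_k}{Q_k}-P_k+Q_k,$$

where

$$H(Q)=-\ln q-(1/q-1)\ln(1-q)>2.9690.$$

The table lists $10^5P_k$ to within one unit. Since $e_k$ is convex in $P_k$, it is bounded by its larger value at the two ends of this error interval. The last column is an upper bound on the sum of the $e_k$ in each row.

| $k$ | $10^5P_k$ | $\sum e_k$ |
|---|---|---|
| 1–10 | 14594, 15181, 11351, 7700, 5840, 5175, 4812, 4335, 3736, 3148 | 0.01345 |
| 11–20 | 2676, 2341, 2105, 1913, 1727, 1531, 1331, 1144, 981, 851 | 0.00141 |
| 21–30 | 753, 680, 622, 572, 524, 473, 421, 369, 319, 273 | 0.00044 |
| 31–40 | 233, 201, 177, 159, 147, 139, 134, 131, 127, 123 | 0.00112 |
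| 41–50 | 117, 111, 103, 93, 84, 74, 64, 55, 46, 38 | 0.00315 |
| 51–60 | 31, 25, 20, 16, 13, 10, 8, 7, 5, 5 | 0.00040 |

To bound the tail, put $x_k=P_k/Q_k$. The table gives $x_k\le3.1$ for $k\le60$.

For $k\ge61$, the ratio $g_k/Q_k$ is decreasing, because $g_{k+1}/g_k\le40/62<1-q$. At $k=61$ it is below $0.25$. Furthermore, $G(1/(1-q))<10.5$, so that

$$\frac{D}{1-D^2}\sum_{j\ge1}g_j(1-q)^{-j}<0.76.$$

Dividing (6) by $Q_k$, we obtain by induction

$$x_k\le0.26+0.76\cdot3.1<e\qquad(k\ge61).$$

Since $x\ln x-x+1\le1$ on $[0,e]$, it follows that

$$\sum_{k\ge61}e_k\le(1-q)^{60}<0.00023.$$

Altogether $\sum_ke_k<0.0202$. Thus $H(K)>2.9488$ and $\rho H(K)>2.5528$.

### B. The Poisson Entropies

We use

$$h(\lambda)=\lambda(1-\ln\lambda)+\sum_{k\ge2}\pi_\lambda(k)\ln k!.$$

At $\lambda=2,7,14,24,40$, the values of $h$ are at most

$$1.7049,\quad2.3790,\quad2.7323,\quad3.0045,\quad3.2613.$$

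Hence $\eta_1<2.11394$. Upper bounds on $h$ at the possible values of $L_1+L_2$ are as follows.

| $\lambda$ | 4 | 9 | 14 | 16 | 21 | 26 | 28 | 31 |
|---|---|---|---|---|---|---|---|---|
| $h(\lambda)\le$ | 2.087 | 2.508 | 2.733 | 2.800 | 2.938 | 3.045 | 3.083 | 3.134 |

| $\lambda$ | 38 | 42 | 47 | 48 | 54 | 64 | 80 |
|---|---|---|---|---|---|---|---|
| $h(\lambda)\le$ | 3.236 | 3.286 | 3.343 | 3.353 | 3.412 | 3.498 | 3.609 |

These give $\eta_2<2.5716$.

An integer random variable of variance $v$ has entropy at most $\frac12\ln(2\pi e(v+\frac1{12}))$ [10, Ch. 8]. By Jensen's inequality, for $i\ge3$,

$$\eta_i\le\tfrac12\ln\big(2\pi e(i\mu+\tfrac1{12})\big)<2.917+\frac{i-3}6.$$

Therefore

$$(1-D)^2\sum_{i\ge1}D^{i-1}\eta_i<(1-D)^2(2.11394+2.5716D)+D^2\Big(2.917(1-D)+\frac D6\Big)<1.9941.$$

### C. The Cluster Term

For $s=1/3$, the first factor in (2) is $9\,\Gamma(2/3)^2/\Gamma(1/3)>6.16$. At the five run lengths, $\exp\{L[(1+2/L)^{1/3}-1]\}$ is at least

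$$1.6817,\quad1.8434,\quad1.8912,\quad1.9135,\quad1.9267.$$

Hence $M>0.7689$. We also have $pe^{-2}>0.071727$ and $0.279<\beta<0.280$. It follows that

$$B>\frac{6.16\,(0.071727\cdot0.7689)^2}{0.721}>0.0259.$$

## References

[1] R. L. Dobrushin, "Shannon's theorems for channels with synchronization errors," *Probl. Inf. Transm.*, vol. 3, no. 4, 1967.

[2] M. Dalai, "A new bound for the capacity of the deletion channel with high deletion probabilities," arXiv:1004.0400.

[3] M. Mitzenmacher and E. Drinea, "A simple lower bound for the capacity of the deletion channel," *IEEE Trans. Inf. Theory*, vol. 52, no. 10, 2006.

[4] E. Drinea and M. Mitzenmacher, "Improved lower bounds for the capacity of i.i.d. deletion and duplication channels," *IEEE Trans. Inf. Theory*, vol. 53, no. 8, 2007.

[5] I. Rubinstein and R. Con, "Improved upper and lower bounds on the capacity of the binary deletion channel," arXiv:2305.07156.

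[6] A. Aghajan and T. M. Duman, "Lower bounds on deletion channel capacity in the high-deletion regime via channel composition," arXiv:2611.36585.

[7] A. Kirsch and E. Drinea, "Directly lower bounding the information capacity for channels with i.i.d. deletions and duplications," *IEEE Trans. Inf. Theory*, vol. 56, no. 1, 2010.

[8] A. R. Iyengar, P. H. Siegel, and J. K. Wolf, "On the capacity of channels with timing synchronization errors," arXiv:1302.2702.

[9] D. Papailiopoulos, "Binary deletion channel capacity to within one hundredth of a bit," arXiv:2609.19412.

[10] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. Wiley, 2006.
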